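\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{examplex}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{example}{\begin{examplex}}{\hfill$\diamondsuit$\end{examplex}}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Trop}{\mathcal{T}\!rop}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\supp}{supp}
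\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Tropical schemes, associated cycles, and embedded components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the scheme-theoretic tropicalization of an arbitrary
subscheme of a torus determines the tropicalizations of its
individual components, isolated or embedded, counted with
multiplicity. Under an explicit condition on the components it
determines the scheme itself, nilpotents included, up to extension of
the valued field and translation by a point of valuation zero. This
condition holds for every unmixed subscheme that is not supported on
a union of translates of subtori of its own dimension. The results hold in
every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a subscheme of the torus $T=(K^*)^n$ over a valued field
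$K$, with ideal $I\subset R:=K[x_1^{\pm1},\dots,x_n^{\pm1}]$. The
weighted polyhedral complex $\trop(Y)$ says little about how $Y$
decomposes. Overlapping components have their weights added, a small
component can be hidden inside the tropicalization of a large one,
and an embedded component leaves no trace.

J.~and N.~Giansiracusa \cite{GG} attached to $Y$ a finer object, the
congruence $\Trop(I)$. Maclagan and Rinc\'on proved that it carries
the same information as the tropical ideal $\trop(I)$, and that it
determines the weights on the maximal cells of $\trop(Y)$
\cite[Theorems 1.1 and 1.2]{MR20}. Lorscheid extended the latter
result to other scheme-theoretic tropicalizations \cite[\S12]{Lor},
and \cite{MR22} shows that every tropical ideal in the sense of
\cite{MR18} has a balanced top-dimensional cycle. On the negative
side, Laikin \cite{Lai} found schemes of length four with the same
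tropicalization and different graded Betti numbers.

In this paper we recover the components of $Y$ one at a time, in all
dimensions, with no hypothesis on $Y$. Tropicalization is unchanged
by valued field extension, so we take $K$ to be algebraically closed.
Its valuation is real and may be trivial. A \emph{component} of $Y$
is a variety $Z=V(P)$, where $P$ is an associated prime of $R/I$,
minimal or not. Its \emph{multiplicity} $\mult(Z)$ is the length of
the largest submodule of finite length in $(R/I)_P$, as in
\cite{STV}. A \emph{coset} is a translate of a subtorus, possibly a
point. Two subschemes $Y,Y'\subset T$ are \emph{equivalent} if there
are a valued field $\Omega$, isometric embeddings
$\iota,\iota'\colon K\to\Omega$, and a point $\tau\in T(\Omega)$ with
$\val(\tau)=0$, such that
\[
Y'\otimes_{\iota'}\Omega=\tau\cdot(Y\otimes_{\iota}\Omega).
\]
Equivalent subschemes have the same tropical scheme structure. Our
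main result is as follows.

\begin{theorem}\label{t:components}
Let $Y,Y'\subset T$ be any subschemes whose ideals satisfy
$\Trop(I)=\Trop(I')$. List their components as $Z_1,\dots,Z_k$ and
$Z'_1,\dots,Z'_{k'}$, repeating each according to its multiplicity.
Then $k=k'$ and, after reordering, $Z_i$ is equivalent to $Z_i'$ for
all $i$.
\end{theorem}

Thus $\Trop(I)$ determines the formal sum
$\sum_P\mult(V(P))\,[\Trop(P)]$ over all associated primes. In
particular it determines whether $I$ is prime. Adding up the tropical
cycles of the $Z_i$ returns the weights of \cite[Theorem 1.2]{MR20}.

Theorem~\ref{t:components} is deduced from a second result, which
also recovers the relative position of the components and the
nilpotent structure along them. We say that a subtorus $T'$
\emph{splits} $Y$ if every component of $Y$ is $T'$-invariant or lies
in a translate of $T'$, and each of these two conditions holds for at
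least one component.

\begin{theorem}\label{t:scheme}
Let $Y\subset T$ be a subscheme with ideal $I$. Suppose that
\begin{enumerate}
\item among the components of $Y$ of smallest dimension, at least one
is not a coset;
\item no subtorus splits $Y$.
\end{enumerate}
Then an ideal $I'$ satisfies $\Trop(I')=\Trop(I)$ if and only if the
subscheme it defines is equivalent to $Y$.
\end{theorem}

If all components have the same dimension, then a splitting subtorus
has that dimension too and every component is a coset. So for unmixed
schemes (2) follows from (1). Both conditions also hold, whatever the
dimensions, when $\emptyset\ne Y\neq T$ and no component lies in a
proper coset. For all these schemes reducedness, smoothness, the
Cohen--Macaulay property, and the graded Betti numbers of the
projective closure are tropical invariants.

Neither hypothesis of Theorem~\ref{t:scheme} can be dropped
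(Examples~\ref{e:lines} and~\ref{e:split}), though we do not know
whether the words ``of smallest dimension'' are needed.
Theorem~\ref{t:components} becomes false if embedded components are
left out (Example~\ref{e:embedded}).

Section~\ref{s:prelim} recovers the filtration of $R/I$ by dimension.
Section~\ref{s:networks} shows that many copies of a finite piece of
the matroid of $I$ can be joined together inside that matroid, and
that the resulting networks do arithmetic. The arithmetic is a form
of von Staudt's construction; see \cite{BGILPS} for the related fact
that tensor products of matroids detect representability. The
polynomials that join the copies come from Graeffe's classical device
of raising roots to a high power. In Section~\ref{s:scheme} we
combine this with Tutte's linking theorem \cite{Tut} to prove
Theorem~\ref{t:scheme}. Section~\ref{s:mult} deduces
Theorem~\ref{t:components}, using generic projections in the manner
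of Bieri and Groves \cite{BG}.

\section{Subschemes and their matroids}\label{s:prelim}

In this section we fix notation, and show that discarding the
components of small dimension is a tropical operation.

For a set $E$ let $K^E$ be the space of finitely supported vectors, so
that $R=K^{\ZZ^n}$. For a subspace $U\subset K^E$, let $\trop(U)$ be
the tropical semimodule generated by the coordinatewise valuations of
its vectors. A \emph{circuit} of $U$ is a nonzero vector of minimal
support. The circuits span $U$, and their valuations generate
$\trop(U)$; see \cite[\S2]{MR18}. Forming $\trop(U)$ commutes with
valued field extension, with coordinate projections, and with passing
to the subspace $U(E')$ of vectors supported on $E'\subset E$.

If $\trop(U)=\trop(U')$, then $\dim U(E')=\dim U'(E')$ for all finite
$E'$. Moreover each circuit of $U$ has a \emph{corresponding} circuit
of $U'$, with the same support and the same valuations up to an
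additive constant. By \cite[Theorem 1.1]{MR20}, the condition
$\Trop(I)=\Trop(I')$ is equivalent to $\trop(I)=\trop(I')$, and we use
it only in this form. We write $A=R/I$, and $A_E$ for the span in $A$
of the monomials $x^u$ with $u\in E$.

Valued fields can be amalgamated: if $\sigma$ is an isometric
isomorphism from a subfield of $K_1$ to a subfield of $K_2$, there are
isometric embeddings $\iota_j\colon K_j\to\Omega$ with
$\iota_1=\iota_2\sigma$ on that subfield. Indeed, the completed tensor
product of the completions is nonzero \cite{Gru}, so it has a bounded
multiplicative seminorm \cite[Theorem 1.2.1]{Ber}. Hence equivalence
of subschemes is transitive. We always take $\Omega$ algebraically
closed and nontrivially valued. Its elements of valuation zero then
form a divisible group, so points of valuation zero lift along
surjections of tori.

For a sublattice $H\subset\ZZ^n$ let $T_H=\Hom(H,K^*)$, and let $K(H)$
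be the fraction field of $K[H]$. We call $H$ \emph{generic} if
$\RR^n\to\Hom(H,\RR)$ has maximal rank on each of finitely many linear
subspaces, which will be clear from the context. Tropicalization
preserves dimension and commutes with monomial maps \cite[Chapter 3]{MS}.
So, for a given variety $Z$ and generic $H$ of rank $k$, the map
$Z\to T_H$ is dominant if $\dim Z\ge k$, and generically finite onto
its image if $\dim Z\le k$. If $\dim Z=k$ it is finite. To see this,
note that a prime divisor on the normalization of $T_H$ in $K(Z)$
gives a point of the trivially valued tropicalization of $Z$
orthogonal to $H$. This point is zero, so every monomial is integral
over $K[H]$.

We write $H_Z$ for the saturated lattice of those $u$ for which $x^u$
is constant on $Z$. Its corank is at least $\dim Z$, with equality
exactly when $Z$ is a coset. Finally, set
\[
I^H=\{f\in R: qf\in I\text{ for some nonzero }q\in K[H]\}.
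\]
The components of $I^H$ are the components of $I$ that dominate $T_H$.
Since $K[H]$ is finite over $K[mH]$, we have $I^{mH}=I^H$ for all
$m\ge1$.

\begin{lemma}\label{l:sparse}
Suppose $I^H=I$, and let $E\subset\ZZ^n$ be finite. For all large $m$
the translates of $E$ by $mH$ are disjoint, and
$I(E+mH)=\bigoplus_{\nu\in mH}x^\nu I(E)$.
\end{lemma}

\begin{proof}
The $K[H]$-module generated by $A_E$ is finitely generated and
torsion-free, so it embeds in some $K[H]^k$. The image of $A_E$
involves finitely many monomials. For large $m$ the spaces
$x^\nu A_E$ with $\nu\in mH$ involve disjoint sets of monomials, so
their sum is direct.
\end{proof}

Let $I_r\supset I$ be the ideal for which $I_r/I$ is the largest
submodule of $A$ of dimension less than $r$. The associated primes of
$I_{r+1}/I_r$ are those of the $r$-dimensional components $Z$, and its
length at $Z$ is $\mult(Z)$.

\begin{lemma}\label{l:filtration}
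If $\trop(I)=\trop(I')$, then $\trop(I_r)=\trop(I'_r)$ for
$0\le r\le n$.
\end{lemma}

\begin{proof}
For generic $H$ of rank $r$ we have $I_r=I^H$ and $I'_r=I'^H$. Fix a
finite set $E$ and a large $m$. Give $L=K(mH)$ the Gauss valuation, and
let $U$ be the kernel of $L^E\to A\otimes_{K[mH]}L$. Each vector of
$U$ is an $L$-multiple of an element of $I(E+mH)\subset K[mH]^E$. So
$\trop(U)$ is obtained from $\trop(I(E+mH))$ by taking the minimum on
each coset of $mH$, as in the specialization of \cite{MR22}. On the
other hand $A\otimes L=(R/I^H)\otimes L$, so $U=I^H(E)\otimes_KL$ by
Lemma~\ref{l:sparse}. Hence $\trop(I^H(E))=\trop(U)$, and the same
description applies to $I'$.
\end{proof}

\section{Networks}\label{s:networks}

In this section we introduce networks and show that they see the
coefficients of a linear space, and not only their valuations. We
then build networks inside an ideal.

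\begin{definition}
Let $X\subset S$ be finite sets and $U\subset K^S$ a subspace. A
\emph{network} $\cN$ on $X$ is a simple graph on $[N]=\{1,\dots,N\}$
whose edges are labeled by elements of $X$. Write $(u,s)$ for the
standard basis vectors of $K^{S\times[N]}$. We define $U_\cN$ to be the
sum of $U^{\oplus N}$ and the span of the vectors $(u,s)-(u,s')$, where
$ss'$ runs over the edges and $u$ is the label of $ss'$.
\end{definition}

\begin{proposition}\label{p:reading}
Suppose that $U,U'\subset K^S$ satisfy $\trop(U_\cN)=\trop(U'_\cN)$ for
all networks on $X$. Suppose that any two elements of $X$ lie in the
support of a circuit of $U$, and that some such support contains three
elements of $X$. Then there are isometric embeddings
$\iota,\iota'\colon K\to\Omega$ and scalars $\tau_u\in\Omega^*$ such
that, for all corresponding circuits $h$ and $h'$, the vectors
$(\iota'(h'_u))_{u\in X}$ and $(\tau_u\,\iota(h_u))_{u\in X}$ are
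proportional.
\end{proposition}

\begin{proof}
For $u,v\in X$, call $(\alpha,\alpha')\in K\times K$ a \emph{gain} from
$u$ to $v$ if there are a network $\cN$, distinct coordinates
$p=(u,s)$ and $q=(v,s')$, and a set $Q$ of other coordinates, such that
\[
q\ne0\quad\text{and}\quad p=\alpha q\qquad\text{modulo }U_\cN+K^Q,
\]
and the same holds for $U'$ with $\alpha'$. The line of relations
between $p$ and $q$ is obtained from $U_\cN$ by restriction and
projection. Therefore $\val(\alpha)=\val(\alpha')$.

Gains multiply: take the disjoint union of two networks, and join the
output $q$ of the first to the input $p$ of the second by an edge.
Exchanging $p$ and $q$ inverts a nonzero gain. Corresponding circuits
involving $u$ and $v$ give the gain $(-h_v/h_u,-h'_v/h'_u)$.

Now let $h$ be a circuit involving three elements $o,u,v$ of $X$.
Take three vertices, with an edge $12$ labeled $u$ and an edge $13$
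labeled $v$. Let $Q$ consist of $(v,2)$, $(u,3)$, and all three copies
of $\supp(h)\setminus\{o,u,v\}$. For both $U$ and $U'$, the only
relation among the vectors $p_s=(o,s)$ is then $p_1=p_2+p_3$. Adding
$p_3$ or $p_1$ to $Q$ gives the gains $\pm(1,1)$ from $o$ to $o$. Given
two gains from $o$ to $o$, join their inputs to $p_2$ and $p_3$, and
join their outputs to each other. The result has their sum as its
gain.

The gains from $o$ to $o$ thus form a subring $\cG\subset K\times K$ on
which the two coordinates have the same valuation. It is the graph of
an isometric isomorphism between two subrings of $K$. Amalgamating
over their fraction fields gives $\iota,\iota'$ with
$\iota(\alpha)=\iota'(\alpha')$ for all $(\alpha,\alpha')\in\cG$.

For each $u\in X$ choose a nonzero gain $(\gamma_u,\gamma'_u)$ from $o$
to $u$, and put $\tau_u=\iota'(\gamma'_u)/\iota(\gamma_u)$. If
corresponding circuits $h,h'$ involve $u,v\in X$, then
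\[
\left(\frac{\gamma_uh_v}{\gamma_vh_u},\
\frac{\gamma'_uh'_v}{\gamma'_vh'_u}\right)\in\cG ,
\]
which is the required proportionality.
\end{proof}

To realize an edge of a network we need an element of the ideal that
identifies two monomials, up to a controlled scalar, and creates no
other relation nearby. The next two lemmas supply it. Let
$\Lambda=H\oplus\ZZ b$ be a sublattice of $\ZZ^n$, and put $y=x^b$. Fix
a norm on $\RR^n$. The \emph{size} of a Laurent polynomial is the
largest norm of one of its exponents. We call $F\in K[H][y]$
\emph{admissible} if it is monic, its constant coefficient is a unit of
$K[H]$, and it has an irreducible factor with at least three terms. We
stress that $F$ may be reducible and may have repeated factors. Write
$y_1,\dots,y_\delta$ for its roots in $\overline{K(H)}$, listed with
multiplicity.

Let $F_0$ be an irreducible factor with at least three terms. Its
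exponents are not collinear. Hence there is an injective homomorphism
$H\to\RR$ whose monomial valuation $\ord$ on $K(H)$ gives $F_0$ a
Newton polygon with at least two slopes. Extend $\ord$ to an algebraic
closure of the completion of $K(H)$, and number the roots so that
\begin{equation}\label{eq:gap}
\ord y_1\ge\dots\ge\ord y_j>\ord y_{j+1}\ge\dots\ge\ord y_\delta,
\end{equation}
where $F_0$ has roots on both sides of the strict inequality.

\begin{lemma}\label{l:remainder}
Let $F$ be admissible. There is a constant $C$ with the following
property. If $m>C$ is invertible in $K$, and the remainder $s$ of
$G\in K[H][y^m]$ on division by $F$ has size at most $m/C$, then
$s\in K[H]$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the integral closure of $K[H]$ in the field
generated by the roots, and let $\Nm\colon\mathcal O\to K[H]$ be the
norm. The roots are units of $\mathcal O$. Suppose that
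$\eta=y_i/y_l$ is not in $K$, and let $d$ be the multiplicity of the
root $y_i$. In $\mathcal O[\epsilon]/\epsilon^d$ both $y_i+\epsilon$ and
$y_l$ are roots of $F$, so
\[
\Phi:=s(y_i+\epsilon)-s(y_l)=G(y_i+\epsilon)-G(y_l)
\]
is divisible by $(y_i+\epsilon)^m-y_l^m$. Suppose that $\Phi\ne0$. Its
lowest nonzero coefficient $\phi\in\mathcal O$ is then divisible by
$\eta^m-1=\prod_{\zeta^m=1}(\eta-\zeta)$.

A nonconstant function on a variety omits only finitely many values.
So all but a bounded number of the $m$ elements $\Nm(\eta-\zeta)$ are
nonunits, and $\Nm(\phi)$ has at least $m-O(1)$ irreducible factors.
On the other hand $\Nm(\phi)$ is given by one of finitely many fixed
polynomials in the coefficients of $s$, so it has size $O(m/C)$.
Newton polytopes add under multiplication, so it has $O(m/C)$
irreducible factors. The implied constants depend only on $F$, and we
have a contradiction when $C$ is large.

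Thus $\Phi=0$ whenever $y_i/y_l\notin K$. These pairs $il$ form a
complete multipartite graph, which has at least two parts by
\eqref{eq:gap} and so is connected. Hence all the values $s(y_i)$
equal a single $c$, and $F$ divides $s-c$. As $\deg_ys<\delta$, we get
$s=c$.
\end{proof}

\begin{lemma}\label{l:wire}
Let $F$ be admissible, and let $\fa'\subset K[\Lambda]$ be an ideal with
$\trop(\fa')=\trop(\langle F\rangle)$. There are
$\lambda\in H\setminus\{0\}$, scalars $g,g'\in K^*$ of equal valuation,
and a constant $C$, such that for every $m>1$ with no prime factor at
most $C$ there are polynomials
\[
w_m=1-mg\,x^\lambda+v_m\in\langle F\rangle,\qquad
w'_m=1-mg'x^\lambda+v'_m\in\fa'
\]
with the following properties.
\begin{enumerate}
\item[(a)] The polynomials $v_m$ and $v'_m$ have the same nonempty
support, have size at most $Cm$, and involve only powers $y^l$ with
$l\ge m$.
\item[(b)] If $\supp(G)\subset\supp(v_m)$, and the remainder of $G$ on
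division by $F$ has size at most $m/C$, then $G\in Kv_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Comparing Newton polytopes shows that $F$ is a circuit of
$\langle F\rangle$. Let $F'$ be the corresponding monic circuit of
$\fa'$. Neither ideal contains a nonzero polynomial in $y$ of degree
less than $\delta$, so $\fa'=\langle F'\rangle$.

Take $C$ larger than the characteristic of $K$, and larger than the
order of every root of unity that is a ratio of two roots of $F$ or of
two roots of $F'$. Then $y\mapsto y^m$ is \'etale at the roots and keeps
distinct roots distinct. Therefore
\[
f_m=\prod_{i=1}^\delta\bigl(1-y^m/y_i^m\bigr)\in K[H][y^m]
\]
generates $\langle F\rangle\cap K[H][y^{\pm m}]$. It has size $O(m)$, and
its leading coefficient is a unit. Define $f'_m$ from $F'$ in the same
way. The circuit of $\fa'$ corresponding to $f_m$ is a multiple of
$f'_m$ of the same degree in $y$, with constant coefficient in $K^*$.
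So $f_m$ and $f'_m$ have the same support.

Let $\theta=(y_1\cdots y_j)^{-1}$, with $j$ as in \eqref{eq:gap}. Over
a complete field all roots of an irreducible polynomial have the same
valuation, so $\theta$ lies in the completion of $K(H)$. It does not
lie in $K(H)$. Indeed, some automorphism of $\overline{K(H)}$ over
$K(H)$ moves a root of $F_0$ across the gap in \eqref{eq:gap}, and this
increases $\ord\theta$. Hence
\[
\theta=c\,x^\rho\,(1+g\,x^\lambda+\text{terms of higher order})
\]
with $c,g\in K^*$ and $\ord x^\lambda>0$. The coefficient of $y^{jm}$
in $f_m$ is $(-1)^j\theta^m$ plus terms of order at least
$m(\ord\theta+\ord y_j-\ord y_{j+1})$. For large $m$ its two lowest
terms are therefore
\[
(-1)^jc^mx^{m\rho}(1+mg\,x^\lambda).
\]
The polynomial $F'$ has the same Newton polygon as $F$, so it has an
analogous series $\theta'$. Since $f_m$ and $f'_m$ have the same
support, $\theta'=c'x^\rho(1+g'x^\lambda+\cdots)$ with $c',g'\ne0$.

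Set $w_m=(1-mgx^\lambda)f_m$ and $w'_m=(1-mg'x^\lambda)f'_m$. Consider
the polynomials in $K[H][y^m]$ that satisfy three conditions: the
degree in $y$ is at most $\delta m$; the coefficient of $y^{\delta m}$
has support in that of the same coefficient of $w_m$; and the monomial
$x^{m\rho+\lambda}y^{jm}$ does not occur. Suppose that such a polynomial
lies in $\langle F\rangle$. The first condition makes it $qf_m$ with
$q\in K[H]$, the second gives $q=\alpha+\beta x^\lambda$, and the third
gives $\beta=-mg\alpha$. So these polynomials form the line $Kw_m$, and
those in $\fa'$ likewise form the line $Kw'_m$. The three conditions
concern only supports, so $w_m$ and $w'_m$ are corresponding circuits.
This gives $\val(g)=\val(g')$ and, after enlarging $C$, property (a).

In (b) the remainder $s$ lies in $K[H]$ by Lemma~\ref{l:remainder}.
Then $G-s$ satisfies the three conditions, so $G-s\in Kw_m$ and
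$G\in Kv_m$.
\end{proof}

\begin{example}
For $F=y^2-y+x$ we have $\theta=x^{-1}(1-x-\cdots)$ and, for $m\ge2$,
\[
f_m=1-x^{-m}(1-mx+\cdots)\,y^m+x^{-m}y^{2m}.
\]
The monomial $x^{1-m}y^m$ is missing from $w_m=(1+mx)f_m$. This distant
gap in the support forces the ratio $m$ between the coefficients of
$x$ and $1$.
\end{example}

For the rest of this section we assume that $\trop(I)=\trop(I')$, and
that $Y$ satisfies condition (1) of Theorem~\ref{t:scheme}. Let
$Z_0=V(P_0)$ be a component of the smallest dimension $r\geq 1$ that
is not a coset. Put $J=I_{r+1}$ and $J'=I'_{r+1}$. Since
$(J/I)_{P_0}\ne0$, some circuit $e$ of $J$ has $(I:e)\subset P_0$. We
may assume that $e$ has constant term $1$, and we put $E=\supp(e)$. By
Lemma~\ref{l:filtration} there is a corresponding circuit $e'$ of $J'$
with constant term $1$. When $Y$ is unmixed we simply have $J=R$ and
$e=1$.

\begin{lemma}\label{l:lattice}
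Let $S$ be a finite set containing a translate of $E$. There is a
lattice $\Lambda=H\oplus\ZZ b$ of rank $r+1$ such that the translates of
$S$ by $\Lambda$ are disjoint, $J/I$ is a finitely generated
torsion-free $K[H]$-module, and
\begin{equation}\label{eq:sparse}
I(S+H)=\bigoplus_{\nu\in H}x^\nu I(S),\qquad
J(S+\Lambda)=\bigoplus_{\nu\in\Lambda}x^\nu J(S).
\end{equation}
Moreover, for $k\ge1$ and $\Lambda_k=kH\oplus\ZZ b$, the ideal
$(I:e)\cap K[\Lambda_k]$ is generated by an admissible polynomial $F_k$,
and has the same tropicalization as $(I':e')\cap K[\Lambda_k]$.
\end{lemma}

\begin{proof}
Choose $H$ and $b$ generic. Then all components dominate $T_H$, those
of dimension $r$ are finite over it, and the others dominate
$T_\Lambda$. Also $\Lambda\cap H_{Z_0}=0$, because $H_{Z_0}$ has corank at
least $r+1$. After replacing $H$ and $b$ by a large multiple,
Lemma~\ref{l:sparse} gives the first sentence.

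The module $Re\subset J/I$ is finite and torsion-free over $K[kH]$, and
$y$ acts invertibly on it. So the minimal polynomial $F_k$ of $y$ on
$e$ over $K(kH)$ has coefficients in $K[kH]$ and a unit constant
coefficient, and it generates $(I:e)\cap K[\Lambda_k]$. One of its
irreducible factors vanishes on $Z_0$. This factor has at least three
terms, since $\Lambda\cap H_{Z_0}=0$.

By \eqref{eq:sparse} we have $J(E+\Lambda_k)=eK[\Lambda_k]$. Comparing
dimensions on finite subsets gives $J'(E+\Lambda_k)=e'K[\Lambda_k]$. So
the two ideals in question are the projections of $I(E+\Lambda_k)$ and
$I'(E+\Lambda_k)$ to the coordinates in $\Lambda_k$.
\end{proof}

The following proposition is the heart of the paper.

\begin{proposition}\label{p:networks}
Let $X\subset S\subset\ZZ^n$ be finite sets such that the sets $E+u$,
for $u\in X$, are disjoint and contained in $S$. Put
$D=(E\setminus\{0\})+X$, and let $U$ and $U'$ be the projections of
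$I(S)$ and $I'(S)$ to $K^{S\setminus D}$. Then
$\trop(U_\cN)=\trop(U'_\cN)$ for every network $\cN$ on $X$.
\end{proposition}

\begin{proof}
Take $\Lambda$ from Lemma~\ref{l:lattice}. For each vertex $s\in[N]$,
apply Lemma~\ref{l:wire} to some $F_{k_s}$. This gives
$\lambda_s\in k_sH\setminus\{0\}$, scalars $g_s,g'_s$, and polynomials
$w_{s,m},w'_{s,m}$. Let the $k_s$ grow so fast that the vectors
$\lambda_s$ and $\lambda_s+\lambda_{s'}$, for $s<s'$, are all distinct.
The vertex $s$ will be represented by the set $S+\lambda_s$.

Let $\mu$ be a large prime. Constants implied by $O(\cdot)$ below do
not depend on $\mu$. Number the edges by nonnegative integers. If edge
number $\ell$ joins $s$ to $s'$ and has label $u$, we attach to it two
elements of $I$, which we call \emph{wires}:
\begin{equation}\label{eq:wires}
x^{u+\lambda_s}\,e\,w_{s',m}\ \text{ with } m=\mu^{N\ell+s'},\qquad
x^{u+\lambda_{s'}}\,e\,w_{s,m}\ \text{ with } m=\mu^{N\ell+s}.
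\end{equation}
List all the wires as $\omega_i=x^{u_i+\nu_i}e\,w_{s_i,m_i}$. The $m_i$
are distinct positive powers of $\mu$. Write $v_i$ for the part of
$w_{s_i,m_i}$ involving $y$. By Lemma~\ref{l:wire}(a), for large $\mu$
the sets $\nu_i+\supp(v_i)\subset\Lambda$ are disjoint from each other
and from $H$. Let $\cW$ be the union of the sets $S+\lambda_s$ and the
supports of the wires. We claim that
\begin{equation}\label{eq:claim}
I(\cW)=\bigoplus_s x^{\lambda_s}I(S)\ \oplus\ \bigoplus_iK\omega_i .
\end{equation}
The sum is direct, by the disjointness of the supports just described.

Let $h\in I(\cW)$. The second equality in \eqref{eq:sparse}, together
with $J(E)=Ke$, shows that
\[
h=h_0+\sum_i x^{u_i+\nu_i}e\,G_i .
\]
Here $\supp(G_i)\subset\supp(v_i)$, and $h_0$ is a sum of translates of
elements of $J(S)$ by the vectors $\lambda_s$ and
$\lambda_s+\lambda_{s'}$. Suppose that some $G_i$ is nonzero, and take
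the one with $m_i$ largest. Modulo $I$, the element $x^{u_i}eG_i$ is
then a sum of terms $x^\nu f$ with $f\in J(S)$, $\nu\in\Lambda$, and
$\|\nu\|=O(m_i/\mu)$.

Put $k=k_{s_i}$ and $L=K(kH)$. In the finite-dimensional $L$-vector
space $(J/I)\otimes_{K[kH]}L$, extend the independent elements
$x^{u_i}ey^l$, for $0\le l<\deg F_k$, to a basis that does not depend
on $\mu$. The nonzero coordinates of $x^{u_i}eG_i$ are the coefficients
of the remainder of $G_i$ on division by $F_k$. The generators of
$\Lambda$ and their inverses act by fixed matrices over $L$. So, for any
fixed valuation of $L$ that is trivial on $K$, these coordinates have
valuation at least $-O(m_i/\mu)$. Apply this to the $2r$ monomial
valuations given by the coordinate functions on $kH$ and their
negatives. We find that the remainder has size $O(m_i/\mu)$.

For large $\mu$, Lemma~\ref{l:wire}(b) now gives $G_i\in Kv_i$. We may
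subtract a multiple of $\omega_i$ from $h$ and repeat, until all the
$G_i$ vanish. The first equality in \eqref{eq:sparse} then splits $h$
into translates of elements of $I(S)$. The summand at
$\lambda_s+\lambda_{s'}$ is supported on a single translate of $E$, since
the graph is simple. It is zero because $I(E)=0$. This proves
\eqref{eq:claim}.

Replacing $e$ and $w_{s,m}$ by $e'$ and $w'_{s,m}$ gives wires in $I'$
with the same supports. As $\dim I'(\cW)=\dim I(\cW)$ and
$\dim I'(S)=\dim I(S)$, the analogue of \eqref{eq:claim} holds for $I'$.

Finally, for each edge require the coefficient of
$x^{u+\lambda_s+\lambda_{s'}}$ to vanish, and project to the coordinates
in the sets $(S\setminus D)+\lambda_s$. Up to scaling, exactly one
combination of the two wires \eqref{eq:wires} meets the requirement,
and it projects to
\[
\mu^sg_s\,x^{u+\lambda_s}-\mu^{s'}g_{s'}\,x^{u+\lambda_{s'}} .
\]
So in the basis $(u,s)=\mu^sg_sx^{u+\lambda_s}$ we obtain $U_\cN$. The
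same restriction and projection of $I'$ give $U'_\cN$ in the basis
$\mu^sg'_sx^{u+\lambda_s}$. Since $\val(g_s)=\val(g'_s)$, the result
follows.
\end{proof}

\section{Recovering the scheme}\label{s:scheme}

In this section we prove Theorem~\ref{t:scheme}.
Proposition~\ref{p:networks} gives access only to the monomials in a
special set $X$. Condition (2) lets us connect any other finite set of
monomials to $X$.

We call $I$ \emph{connected} if any two points of $\ZZ^n$ lie in the
support of a circuit of $I$.

\begin{proposition}\label{p:partition}
Suppose that $I$ is connected, that some component of $Y$ is not a
coset, and that no subtorus splits $Y$. If $\Sigma\subset\ZZ^n$ has
complement $\Sigma^c$ and $A_\Sigma\cap A_{\Sigma^c}$ is
finite-dimensional, then $A_\Sigma=A$ or $A_{\Sigma^c}=A$.
\end{proposition}

\begin{proof}
For $\gamma\in\ZZ^n$, let $\partial_\gamma$ be the set of $u$ such that
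exactly one of $u$ and $u+\gamma$ lies in $\Sigma$. Let $J$ be either $I$
or $I^{\ZZ v}$ for some $v\ne0$. We first prove the following.
\begin{itemize}
\item[($*$)] If a circuit $h$ of $J$ has $0,\gamma\in\supp(h)$, then
$\partial_\gamma$ lies in a finite union of translates of lattices $H_Z$,
with $Z$ a component of $J$.
\end{itemize}
If $J=I$ put $q=1$. Otherwise choose $q\in K[x^{\pm mv}]$ with nonzero
constant term and $qh\in I$, where $m$ is so large that
Lemma~\ref{l:sparse} applies to $J$ and $\supp(h)$. For
$u\in\partial_\gamma$, let $x^uf_u$ be the part of $x^uqh$ supported on
$\Sigma$. Its class lies in $A_\Sigma\cap A_{\Sigma^c}$. The part of $f_u$
on $\supp(h)$ is a nonzero proper part of a circuit, so $f_u\notin J$
by Lemma~\ref{l:sparse}.

There are finitely many possibilities for $f_u$. Fix one, say $f$, and
a component $Z$ of $J$ whose ideal contains $(J:f)$. The monomials
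$x^u$ with $f_u=f$ span a finite-dimensional subspace of $R/(I:f)$, and
hence of $K[Z]$. A discrete valuation trivial on $K$ takes finitely
many values on such a space. The orders of $x^u$ along the boundary
divisors of a normal compactification of the normalization of $Z$
determine $u$ modulo $H_Z$. This proves ($*$).

Let $\cH$ be the set of intersections of one or more of the lattices
$H_Z$, with $Z$ a component of $Y$, and let $H_0$ be its smallest
member. Choose coordinates in which $\ZZ^n=H_0\oplus\ZZ^c$. As some
component is not a coset, $c\ge2$. Call a set \emph{closed} if it is a
finite union of translates of members of $\cH$. Closed sets are stable
under intersection and satisfy the descending chain condition. A
translate of a lattice that lies in a closed set lies in one of the
translates making up that set.

Let $\partial$ be the union of the sets $\partial_\gamma$ over the
standard basis vectors $\gamma$. By ($*$) and connectedness, $\partial$
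lies in a closed set. Let $\overline\partial$ be the smallest one. We
claim that $\overline\partial$ is a finite union of translates of $H_0$.

If not, choose $H\in\cH$ maximal such that $\overline\partial$ contains a
translate of $H$. Then $H\ne H_0$, and there are finitely many such
translates. Choose $v\in H$ outside every $H_Z$ that does not contain
$H$, and put $J=I^{\ZZ v}$. The components of $J$ are the components of
$Y$ that do not lie in a translate of the subtorus
$T'=\Hom(\ZZ^n/H,K^*)$. They form a nonempty proper subset of the
components of $Y$. As $T'$ does not split $Y$, they are not all
$T'$-invariant, so $J$ is not $(\ZZ^n/H)$-graded. Some circuit of $J$
therefore involves $0$ and a vector $\gamma\notin H$.

By ($*$), the sets $\Sigma$ and $\Sigma+\gamma$ agree outside a closed set
that contains no translate of $H$. The same is then true of $\partial$
and $\partial+\gamma$, and of their closures. So translation by $\gamma$
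permutes the finitely many translates of $H$ in $\overline\partial$. This
is impossible, since $\ZZ^n/H$ is torsion-free. The claim follows.

Because $c\ge2$, the complement of a box in the grid $\ZZ^c$ is
connected. So one of the two sides, say $\Sigma$, lies in finitely many
translates of $H_0$. Every component lies in a translate of
$\Hom(\ZZ^n/H_0,K^*)$. This subtorus does not split $Y$, so $\dim Y<c$,
and $I$ contains a nonzero element of $K[\ZZ^c]$. Thus, modulo $I$, each
monomial is a combination of monomials whose exponents have
lexicographically larger image in $\ZZ^c$. By descending induction on
the finite image of $\Sigma$, we get $A_{\Sigma^c}=A$.
\end{proof}

We use Tutte's linking theorem \cite{Tut}, \cite[\S8.5]{Oxl} in the
following form. Let a finite set index a family of vectors, and write
$V_\Sigma$ for the span of those indexed by $\Sigma$. Let $B$ and $X$ be
disjoint subsets such that
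$\dim(V_\Sigma\cap V_{\Sigma^c})\ge\dim V_B$ whenever $B\subset\Sigma$ and
$X\subset\Sigma^c$. Then there is a subset $W$, disjoint from
$B\cup X$, with
\begin{equation}\label{eq:link}
V_B\cap V_W=0\qquad\text{and}\qquad V_B\subset V_W+V_X .
\end{equation}
For a countable family and finite $B$ and $X$ the same holds with $W$
finite. Indeed, by K\"onig's lemma the hypothesis passes to some finite
subfamily.

\begin{proof}[Proof of Theorem~\ref{t:scheme}]
Equivalent subschemes have the same tropicalization, so suppose that
$\trop(I)=\trop(I')$.

We first reduce to the connected case. Being equal or lying in the
support of a common circuit is a translation-invariant equivalence
relation on $\ZZ^n$. Its classes are the cosets of a sublattice
$\Gamma$, and both $I$ and $I'$ are generated by their intersections
with $K[\Gamma]$. The map $T\to T_\Gamma$ is flat and its fibers have no
embedded points. So the components of $Y$ are the irreducible
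components of the preimages of the components of $I\cap K[\Gamma]$.
Conditions (1) and (2) therefore pass to $I\cap K[\Gamma]$, and an
equivalence in $T_\Gamma$ lifts to $T$. We may thus assume that $I$ is
connected.

Let $B\subset\ZZ^n$ be any nonempty finite set. The main step is to
find isometric embeddings $\iota,\iota'\colon K\to\Omega$ and
$\kappa\in(\Omega^*)^B$ with
\begin{equation}\label{eq:local}
I'(B)\otimes_{\iota'}\Omega=\kappa\cdot\bigl(I(B)\otimes_\iota\Omega\bigr),
\end{equation}
where $\kappa$ acts coordinatewise.

Take $e$ and $E$ as in Section~\ref{s:networks}. Apply
Lemma~\ref{l:lattice} with $S=E$, and let $X_0=\supp(F_1)$. This set
has at least three elements, since $F_1$ has a factor whose exponents
are not collinear. The space $I(E+X_0)$ is spanned by $eF_1$, which has
full support. No component of $Y$ is a point, so
Lemma~\ref{l:sparse} gives a vector $v$ for which the translates of
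$B\cup(E+X_0)$ by $\ZZ v$ are disjoint and span independent subspaces
of $A$. Put
\[
d=\dim A_B,\qquad X=\bigcup_{i=1}^d(X_0+iv),\qquad
D=(E\setminus\{0\})+X .
\]
Consider the monomials with exponents outside $D$ as vectors in
$V=A/A_D$. Then $\dim V_B=d$, each $X_0+iv$ is a minimal dependent set,
and $\dim V_X\ge d$.

Suppose that $\ZZ^n\setminus D=\Sigma\sqcup\Sigma'$ and that
$V_\Sigma\cap V_{\Sigma'}$ is finite-dimensional. As $D$ is finite,
Proposition~\ref{p:partition} applies to $\Sigma\cup D$ and shows that
$V_\Sigma=V$ or $V_{\Sigma'}=V$. This has two consequences. First, if
$B\subset\Sigma$ and $X\subset\Sigma'$, then the intersection contains
$V_X$ or $V_B$. So the linking theorem gives a finite set $W$
satisfying \eqref{eq:link}, and we may take $W$ independent. Second,
if the intersection is zero then so is $V_\Sigma$ or $V_{\Sigma'}$. Hence
the nonzero vectors form a connected matroid, and any two elements of
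$X$ lie in a common circuit.

Let $S$ be a finite set containing $B$, $W$, $E+X$, and one such
circuit for each pair in $X$. The space $U$ of
Proposition~\ref{p:networks} is the space of relations in $V$ among the
vectors indexed by $S\setminus D$. So Proposition~\ref{p:reading}
applies, and gives $\iota$, $\iota'$ and $(\tau_i)_{i\in X}$.

Choose $X_1\subset X$ so that $W\cup X_1$ is a basis of $V_W+V_X$. For
$u\in B$ write $x^u\equiv\sum_{i\in X_1}c_{ui}x^i$ modulo $V_W$. Since
$A_B$ injects into $V/V_W$, the space $I(B)$ is the left kernel of the
matrix $(c_{ui})$. These statements concern only the matroid, so
$I'(B)$ is the left kernel of the analogous matrix $(c'_{ui})$. Each
row of these matrices is the part on $X_1$ of a fundamental circuit.
By Proposition~\ref{p:reading} we have
$\iota'(c'_{ui})=\kappa_u^{-1}\iota(c_{ui})\tau_i$ for some
$\kappa_u\in\Omega^*$. This proves \eqref{eq:local}.

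It remains to see that $\kappa$ can be taken to be a point of the
torus. Choose a finite set $B_1$ containing $0$, the standard basis
vectors $\mathbf e_i$, and the supports of generators of $I$ and $I'$.
Enlarge it so that the matroid of $I(B_1)$ is connected. Only scalar
diagonal matrices then preserve $I(B_1)\otimes\Omega$, since they must
preserve each circuit up to scaling. Let $B_2\supset B_1$ be a box, and
apply \eqref{eq:local} to $B=B_1+B_2$, normalized by $\kappa_0=1$.

For each $t\in B_2$, restricting to $B_1+t$ and translating shows that
$(\kappa_{u+t})_{u\in B_1}$ carries $I(B_1)\otimes\Omega$ to
$I'(B_1)\otimes\Omega$. Hence $\kappa_{u+t}/\kappa_u$ does not depend on
$u\in B_1$, and $\kappa_{t+\mathbf e_i}=\kappa_t\kappa_{\mathbf e_i}$. So
$\kappa$ agrees on $B_2$ with a homomorphism $\ZZ^n\to\Omega^*$.
Comparing corresponding circuits through $0$ and $\mathbf e_i$ shows
that $\val(\kappa_{\mathbf e_i})=0$. Since $I(B_1)$ and $I'(B_1)$
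generate the two ideals, the subschemes are equivalent.
\end{proof}

In the next two examples $K=\mathbb C$ has the trivial valuation, and
$c\ge2$ is an integer. The ratio $c$ between the values of $z$ on the
two components is preserved by equivalence, so in each example
different values of $c$ give inequivalent schemes.

\begin{example}\label{e:lines}
Let $Y\subset(\mathbb C^*)^3$ be the union of the curves $\{y=z=1\}$
and $\{x=1,\,z=c\}$. It satisfies (2) but not (1). The monomial
$x^iy^jz^k$ restricts to
$(x^i,c^ky^j)\in\mathbb C[x^{\pm1}]\times\mathbb C[y^{\pm1}]$. These
vectors represent the frame matroid of a bipartite graph with gains
$c^k$ on its edges \cite[\S6.10]{Oxl}. A cycle is balanced exactly when
the alternating sum of its exponents $k$ vanishes. So $\Trop(I)$ does
not depend on $c$.
\end{example}

\begin{example}\label{e:split}
Let $Y\subset(\mathbb C^*)^3$ be the union of the curve
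$Z=\{1+x+y=0,\,z=1\}$ and the surface $\{z=c\}$. It satisfies (1), but
the subtorus $\{z=1\}$ splits it. Write a finite set $E\subset\ZZ^3$ as
a union of nonempty columns $E_u$, with $u\in\ZZ^2$. The polynomials in
$z$ supported on $E_u$ and vanishing at $c$ form a space of dimension
$|E_u|-1$, on which evaluation at $1$ is nonzero when $|E_u|\ge2$. Hence
\[
\dim I(E)=\sum_u(|E_u|-1)-\dim\operatorname{span}\{x^u|_Z:|E_u|\ge2\},
\]
and again $\Trop(I)$ does not depend on $c$.
\end{example}

\section{Components and multiplicities}\label{s:mult}

In this section we prove Theorem~\ref{t:components}. We project the
$r$-dimensional components to hypersurfaces, and write the resulting
divisor as a signed sum of divisors whose tropical scheme structures
are known. The first lemma says that nothing is lost in the
projection.

\begin{lemma}\label{l:projection}
Let $Z,Z'\subset T$ be irreducible varieties of dimension $r<n$. Let
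$\Lambda$ be a generic lattice of rank $r+1$, and $\pi\colon T\to
T_\Lambda$ the projection. If the closures of $\pi(Z)$ and $\pi(Z')$ are
equivalent, then so are $Z$ and $Z'$.
\end{lemma}

\begin{proof}
Write $\pi$ also for the linear map $\RR^n\to\Hom(\Lambda,\RR)$. Consider
the affine spans of the maximal cells of $\trop(Z)$ and $\trop(Z')$.
For generic $\Lambda$, the map $\pi$ is injective on each of them, and
distinct spans have distinct images.

Extend scalars to $\Omega$ along the two embeddings, and translate $Z$
by a point of valuation zero. This does not change the tropical
varieties, and lets us assume that $\pi(Z)$ and $\pi(Z')$ have the same
closure. Let $\widetilde Z$ be an $r$-dimensional irreducible
subvariety of $Z\times_{T_\Lambda}Z'$ dominating both factors. By
\cite{BG}, $\trop(\widetilde Z)$ is a finite union of $r$-dimensional
polyhedra. After subdividing, each lies in a product
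$\sigma\times\sigma'$ of maximal cells. On such a polyhedron the map
$(w,w')\mapsto\pi(w)=\pi(w')$ is injective. So the affine spans of
$\sigma$ and $\sigma'$ have the same image. They are therefore equal,
and $w=w'$.

Thus each function $x'_i/x_i$ on $\widetilde Z$ takes only values of
valuation zero. It omits infinitely many values, so it is a constant
$\tau_i$. Hence $Z'=\tau\cdot Z$.
\end{proof}

Say that two cycles on a torus are \emph{similar} if they have the
same image in the free abelian group on equivalence classes of
irreducible subvarieties. For a lattice $\Lambda$ and a $K[\Lambda]$-module
$M$, let $\dv(M)$ be the sum of the prime divisors of $T_\Lambda$
weighted by the lengths of the localizations of $M$, when this sum is
finite. It is additive in exact sequences.

\begin{lemma}\label{l:divisors}
If $\fa,\fa'\subset K[\Lambda]$ are nonzero ideals with
$\trop(\fa)=\trop(\fa')$, then $\dv(K[\Lambda]/\fa)$ and
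$\dv(K[\Lambda]/\fa')$ are similar.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:filtration} we may discard the components of
codimension at least two, so that both ideals are principal. If one of
them has a component that is not a coset, the two hypersurfaces are
equivalent by Theorem~\ref{t:scheme}. Otherwise each component has an
equation $x^v=c$ with $v$ primitive, and tropicalizes to an affine
hyperplane of weight one. By \cite[Theorem 1.2]{MR20} each hyperplane
has the same total multiplicity for $\fa$ as for $\fa'$. Two such
cosets with the same hyperplane differ by a translation of valuation
zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:components}]
We may assume that $I$ and $I'$ are nonzero. Fix $0\le r<n$, and put
$M=I_{r+1}/I_r$ and $M'=I'_{r+1}/I'_r$. Choose $\Lambda$ of rank $r+1$
generic for every pair among the $r$-dimensional components of $Y$ and
$Y'$. Filtering $M$ by quotients of $R$ by primes shows that it is a
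torsion $K[\Lambda]$-module with
\begin{equation}\label{eq:push}
\dv(M)=\sum_{\dim Z=r}\mult(Z)\,\deg(\pi|_Z)\,\bigl[\,\overline{\pi(Z)}\,\bigr],
\end{equation}
where the sum is over components of $Y$. The same formula holds for
$M'$. We show that $\dv(M)$ and $\dv(M')$ are similar.

For an ideal $J$ and a set $E\subset\ZZ^n$, let $N_E(J)$ be the
$K[\Lambda]$-submodule of $R/J$ generated by the monomials with
exponents in $E$. Only finitely many localizations contribute to
\eqref{eq:push}, and each has finite length. So there is a finite set
$E$, whose elements are distinct modulo $\Lambda$, such that
$\dv(M\cap N_E(I_r))=\dv(M)$, and likewise for $I'$.

Let $B\subset E$ be maximal with $I_r(B+\Lambda)=0$. By
Lemma~\ref{l:filtration} it has the same property for $I'_r$. The
module $N_B(I_r)$ is free, so it meets $M$ in zero, and there is an
exact sequence of torsion modules
\begin{equation}\label{eq:exact}
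0\to M\cap N_E(I_r)\to\frac{N_E(I_r)}{N_B(I_r)}\to
\frac{N_E(I_{r+1})}{N_B(I_{r+1})}\to0 .
\end{equation}

Write $E\setminus B=\{u_1,\dots,u_l\}$ and
$E_j=B\cup\{u_1,\dots,u_j\}$. For $J=I_r$ or $J=I_{r+1}$ we have
\[
N_{E_j}(J)/N_{E_{j-1}}(J)\cong K[\Lambda]/\fa_j(J),
\]
where the nonzero ideal $\fa_j(J)$ is the projection of $J(E_j+\Lambda)$
to the coordinates in $u_j+\Lambda$, divided by $x^{u_j}$. Its
tropicalization depends only on $\trop(J)$, and so only on $\trop(I)$.
By \eqref{eq:exact},
\[
\dv(M)=\sum_{j=1}^l\Bigl(\dv\bigl(K[\Lambda]/\fa_j(I_r)\bigr)
-\dv\bigl(K[\Lambda]/\fa_j(I_{r+1})\bigr)\Bigr).
\]
Applying Lemma~\ref{l:divisors} to each term shows that $\dv(M)$ and
$\dv(M')$ are similar.

Equivalent components have equivalent images under $\pi$, and $\pi$ has
the same positive degree on them. By Lemma~\ref{l:projection},
inequivalent components have inequivalent images. Comparing
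coefficients in \eqref{eq:push}, we conclude that each equivalence
class of $r$-dimensional varieties has the same total multiplicity in
$Y$ as in $Y'$.
\end{proof}

We end by showing that the usual fundamental cycle, which omits
embedded components, cannot be recovered.

\begin{example}\label{e:embedded}
Give $\mathbb C$ the trivial valuation. Let $f=1+x+y$ and
$I=f\cdot\mathfrak m_p\subset\mathbb C[x^{\pm1},y^{\pm1}]$, where
$\mathfrak m_p$ is the ideal of a point $p$. Take either $p$ with
algebraically independent coordinates, or $p=(t,-1-t)$ with $t$
transcendental. In the first case $Y$ is a line together with an
isolated point. In the second it is a line with an embedded point.

Every circuit $h$ of $\langle f\rangle$ can be scaled to have rational
coefficients. If $h/f$ vanished at $p$, we would be in the second case
and $f^2$ would divide $h$. Then $x\,\partial h/\partial x$ and
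$y\,\partial h/\partial y$ would lie in $\langle f\rangle$, and so be
scalar multiples of $h$. This would make $h$ a monomial, which is
absurd. Hence in both cases
\[
\dim I(E)=\max\bigl(\dim\langle f\rangle(E)-1,\ 0\bigr)
\]
for all finite $E$, and the two schemes have the same tropicalization.
\end{example}

\begin{remark}
It is also necessary in Theorem~\ref{t:components} to repeat components
according to multiplicity, rather than to match them one to one. Over
trivially valued $\mathbb C$, the ideals $\langle(x-1)^2\rangle$ and
$\langle(x-1)(x-2)\rangle$ both give the uniform matroid of rank two on
$\ZZ$. Under the hypotheses of Theorem~\ref{t:scheme} neither this
ambiguity nor that of Example~\ref{e:embedded} occurs.
\end{remark}

\end{document}
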